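\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sect}[1]{\bigskip\par{\bf #1. }}
\newcommand{\stmt}[2]{\medskip\par{\bf #1. }{\sl #2}\medskip\par}

\begin{document}

\begin{center}
{\bf\LARGE On the $L^2$-controllability of parallel flows:
a proof by two rows of vortices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1}The motion of an ideal incompressible fluid in the periodic
channel $M=(\R/L\mathbb{Z})\times[0,1]$, with coordinates $(x,y)$, obeys
the Euler equations
\begin{equation}
\pa_t u+(u,\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,
\end{equation}
where $u$ is tangent to $\pa M$. Every parallel flow $(U(y),0)$ is a
steady solution; we identify it with its profile $U$.

Arnold [A] showed that many of these flows are stable under perturbations
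whose vorticity is small in $L^2$. Shnirelman [S1] found a quite
different picture for perturbations of small energy. If an arbitrarily
small force may act for a long time, then the only invariants of a
parallel flow are its momentum and its energy. We prove this theorem by
an explicit construction, which uses little more than holomorphic
functions and ordinary differential equations.

\sect{2}Let $f$ be a smooth field on $M\times[0,T]$, divergence free and
tangent to $\pa M$, and consider the equations
\begin{equation}\label{forced}
\pa_t u+(u,\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0.
\end{equation}
A smooth solution is determined by its initial value. We write
$\|\cdot\|$ for the norm in $L^2(M)$.

\stmt{Definition 1}{The force $f$ transfers $u_0$ into $u_1$ if
\eqref{forced} has a smooth solution with $u(0)=u_0$ and $u(T)=u_1$. The
cost of the transfer is $\int_0^T\|f(t)\|\,dt$.}

The following are the two main theorems of [S1].

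\stmt{Theorem 1}{For every smooth nonconstant profile $U$ there is $C>0$
such that smooth forces of arbitrarily small cost transfer $U$ into a
steady flow at $L^2$-distance greater than $C$ from $U$.}

\stmt{Theorem 2}{Let $U,V$ be smooth profiles with
$\int_0^1U\,dy=\int_0^1V\,dy$ and $\int_0^1U^2dy=\int_0^1V^2dy$. For
every $\varepsilon>0$ there are $T>0$ and a smooth force of cost less
than $\varepsilon$ which transfers $U$ into $V$.}

Theorem 1 follows from Theorem 2 with $V=2\int_0^1U\,dy-U$.

In [S1], Theorem 2 is reduced to transpositions and elastic collisions of
adjacent layers. These are obtained from a variational problem for
generalized braids, a refinement of the generalized flows of Brenier [B].
That argument needs four facts: a minimal braid exists, it has a velocity
field, this field is a weak solution of the Euler equations, and it can
be approximated by smooth flows of small cost. The last three are stated
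in [S1] without proof. We have not seen the text of the related talk
[S2], and we know of no proof by another method.

We keep Shnirelman's idea of colliding layers, but use no result of [S1].
Our collision works as follows. Across a dense row of vortices the
velocity jumps, say from $-a$ to $a$. Unlike a vortex sheet, the row lets
the fluid through, so a row which drifts across the channel reverses the
velocity in the layer that it sweeps. This takes momentum but no energy.
We use two rows, and a small steady wave which carries the momentum from
one to the other.

Several ingredients are known. Rows of point vortices have served as
models of vortex sheets since Rosenhead [R], and the term with $1/N$ in
\eqref{row} below is a form of the correction of van de Vooren [V]. The
smoothing of vortices by solutions of Liouville's equation goes back to
Stuart [St]; we use a local version of the formula of [KWCC]. For moving
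vortices with such cores see [DPMW]. The wave solves Rayleigh's equation,
and it is classical that its momentum flux is a Wronskian.

\sect{3}Here we reduce Theorem 2 to a single operation. A {\it path} is a
smooth family $u(t)$, $0\le t\le T$, of divergence-free fields tangent to
$\pa M$. Every path solves \eqref{forced}, with $f$ equal to the Leray
projection of $\pa_tu+(u,\nabla)u$. Let $d(u_0,u_1)$ be the infimum of
the costs of all paths from $u_0$ to $u_1$, of any duration. Then
\[
d(u_0,u_1)\le\|u_0-u_1\|,\qquad d(u_0,u_2)\le d(u_0,u_1)+d(u_1,u_2).
\]
Indeed, the segment from $u_0$ to $u_1$, traversed in time $\tau$, costs
at most $\|u_0-u_1\|+O(\tau)$. Two consecutive paths are joined smoothly
by a change of time, with derivative in $[0,2]$, which is constant near
the junction and is the identity outside its $\tau$-neighborhood. This
changes the cost by $O(\tau)$.

Hence $d$ is Lipschitz in both arguments. It extends, with the same two
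inequalities, to the $L^2$-closure of the smooth fields, and in
particular to all profiles in $L^2(0,1)$. Write $U\leadsto V$ if
$d(U,V)=0$. This relation is transitive and closed in $L^2\times L^2$. By
Galilean invariance it persists when one constant is added to both
profiles. Theorem 2 says that $U\leadsto V$.

\stmt{Theorem 3}{Let $I_1,I_2\subset[0,1]$ be intervals with disjoint
interiors. Suppose that $U\in L^2(0,1)$ equals the constant $c+a_l$ on
$I_l$, $l=1,2$, where $a_1|I_1|+a_2|I_2|=0$. Let $V=c-a_l$ on $I_l$, and
$V=U$ elsewhere. Then $U\leadsto V$.}

This is proved in Sections 4 and 5. Let us deduce Theorem 2.

Divide $[0,1]$ into $n\ge4$ equal cells, and identify the corresponding
step functions with $\R^n$. For a set $E$ of two or three cells, let
$F_E$ replace $U$ on $E$ by $2c-U$, where $c$ is the mean of $U$ over
$E$. This is an orthogonal involution which fixes the constants, and
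$U\leadsto F_EU$. For two cells this is Theorem 3, and $F_E$ is their
transposition. For three cells, number the deviations from $c$ so that
$a_1a_2\ge0$ and $a_3=-a_1-a_2$. Unless all of them vanish, cut the third
cell in the ratio $a_1:a_2$ and collide its pieces with the first and the
second cell, respectively.

Let $\mathcal G$ be the closure of the group generated by the maps $F_E$.
It is a compact Lie group, it contains the symmetric group $S_n$, and
$U\leadsto FU$ for all $F\in\mathcal G$ and $U\in\R^n$. The maps
$F_{\{1,2\}}F_{\{1,2,3\}}$ and $F_{\{3,4\}}$ are the reflections along
$(1,1,-2,0,\dots)$ and $(0,0,1,-1,\dots)$. Their product is a rotation by
an angle $\vartheta$ with $2\cos\vartheta=-2/3$. This number is not an
algebraic integer, so $\mathcal G$ is infinite. Its Lie algebra is
therefore a nonzero $S_n$-invariant subspace of
$\mathfrak{so}(\R^n_0)\cong\Lambda^2\R^n_0$, where $\R^n_0$ is the space
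of vectors with zero sum. The exterior powers of the standard
representation $\R^n_0$ of $S_n$ are irreducible [FH, Proposition 3.12].
Hence $\mathcal G\supset SO(\R^n_0)$, and $U\leadsto V$ whenever
$U,V\in\R^n$ have equal means and equal norms.

Now let $U,V$ be as in Theorem 2. If one of them is constant, they
coincide. Otherwise replace them by their averages over the cells, and
multiply the mean-zero part of the second by a factor, tending to $1$ as
$n\to\infty$, which makes the norms equal. Since the relation is closed,
$U\leadsto V$. \hfill$\square$

\sect{4}Theorem 3 rests on an estimate of the cost and on the
construction of a moving row. A stream function $\psi$ has the velocity
$u=(\psi_y,-\psi_x)$ and the complex velocity $\psi_y+i\psi_x$; the
latter is holomorphic in $z=x+iy$ where $\psi$ is harmonic. The error in
the vorticity equation is
\[
R[\psi]=\pa_t\Delta\psi+(u,\nabla)\Delta\psi .
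\]

\stmt{Theorem 4}{If the profiles $U,V$ have equal means, then for every
path $u$ with stream function $\psi$,
\[
d(U,V)\le2\|u(0)-U\|+2\|u(T)-V\|+C\int_0^T\|R[\psi]\|_{L^{8/7}}\,dt,
\]
where $C$ depends only on $L$.}

{\it Proof.} Let $\bar u(t)$ be the mean horizontal velocity, and let
$X(0)=0$, $\dot X=\bar u(t)-\bar u(0)$. The path
$v=u(x+X(t),y,t)-(\dot X,0)$ has constant momentum. Its force is
therefore $f=(\varphi_y,-\varphi_x)$ with $\varphi=0$ on both walls, and
$\Delta\varphi$ is a translate of $R[\psi]$. By the Sobolev inequality,
\[
\|f\|^2=-\int_M\varphi\Delta\varphi
\le\|\varphi\|_{L^8}\|R[\psi]\|_{L^{8/7}}\le C\|f\|\,\|R[\psi]\|_{L^{8/7}}.
\]
Moreover, $v(0)=u(0)$, and $\|v(T)-V\|\le2\|u(T)-V\|+\|u(0)-U\|$ because
$U$ and $V$ have equal means. Apply the triangle inequality for $d$.
\hfill$\square$

\medskip

Fix $a\ne0$, $\delta>0$, and a positive multiple $k$ of $2\pi/L$. Let
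$N\to\infty$ through multiples of $\pi/L$, and put
\[
\alpha=e^{-\sqrt N}.
\]
The row will have spacing about $\pi/N$, and the wave will have amplitude
$\alpha$. The height $Y$ of the row is a parameter ranging over a compact
interval. We write $O_*(\alpha^n)$ for a smooth quantity which is
bounded, for large $N$, by $N^C\alpha^n$, as is each of its derivatives
in the space variables and in $Y$. Here $C$ may depend on the order of
the derivative, but not on $N$. Note that $N^C\alpha^{1/2}\to0$, while
$e^{-\delta N}$ is smaller than any power of $\alpha$.

An {\it $m$-wave} is a real function
$\varphi(y)\cos mx+\tilde\varphi(y)\sin mx$. With $\langle\cdot\rangle$
denoting the average in $x$, set
\[
S[\psi]=\langle\psi_x\psi_y\rangle,\qquad
B(\psi^+,\psi^-)=\Big[(\psi^++\psi^-)_y
-\frac1{2N}(\psi^+-\psi^-)_{xx}\Big]_{y=Y}.
\]
The next theorem says that a row can be fitted between two given waves,
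subject to one linear condition at each order. Its speed is then
determined by the jump of the momentum flux.

\stmt{Theorem 5}{Let $\psi_1^\pm=O_*(1)$ be harmonic $k$-waves,
depending on $Y$, with $B(\psi_1^+,\psi_1^-)=0$. They determine a real
combination $h=O_*(1)$ of $\cos2kx$ and $\sin2kx$ with the following
property. Let $\psi_2^\pm=O_*(1)$ be harmonic $2k$-waves with
$B(\psi_2^+,\psi_2^-)=h$. Then, for large $N$, there are a real function
$\beta(Y)$ and a smooth stream function $\psi^{\rm row}(x,y;Y)$ on the
periodic strip $|y-Y|\le2\delta$ such that:

{\rm(a)} $\beta=\dfrac{\alpha^2}{2a}\big(S[\psi_1^-]-S[\psi_1^+]\big)
+O_*(\alpha^3)$, with $S$ evaluated at $y=Y$;

{\rm(b)} for $\delta\le\pm(y-Y)\le2\delta$,
\[
\psi^{\rm row}=a|y-Y|+\alpha\psi_1^\pm+\alpha^2(\psi_2^\pm+\lambda_\pm y)
+\kappa_\pm+O_*(\alpha^3),
\]
where $\kappa_\pm$ and $\lambda_\pm=O_*(1)$ are smooth functions of $Y$
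alone;

{\rm(c)} if $\dot Y=\beta(Y)$, then
$\|R[\psi^{\rm row}]\|_{L^{8/7}}\le N^C\alpha^{5/2}$ on the strip;

{\rm(d)} $\nabla(\psi^{\rm row}-a|y-Y|)\to0$ in $L^2$ of the strip,
uniformly in $Y$.}

{\it Proof. Step 1: a row of point vortices.} Let
\[
Z(s)=s+iY+\zeta(s),\qquad \Gamma(s)=a+g(s),
\]
where $\zeta,g=O_*(\alpha)$ are trigonometric polynomials with
frequencies $\pm k,\pm2k$, and $g$ is real for real $s$. They are chosen
in Step 2. Since $Z$ is close to a translation, $z=Z(s)$ defines a
holomorphic coordinate $s$ on $|y-Y|\le3\delta$. Let $D=-i+O_*(\alpha)$
be the trigonometric polynomial equal to $\overline{\pa_YZ}$ for real
$s$. With a prime for $d/ds$, put
\begin{equation}\label{row}
A=\beta D-\frac{i}{2N\Gamma}\Big(\frac{\Gamma^2}{Z'}\Big)',\qquad
w=A+\frac{i\Gamma}{Z'}\cot Ns,\qquad w_\pm=A\pm\frac\Gamma{Z'}.
\end{equation}
The real number $\beta$ is defined by the linear equation
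\begin{equation}\label{flux}
\Im\int_0^LAZ'\,ds=0 .
\end{equation}
The coefficient of $\beta$ in it is $-L+O_*(\alpha)$. The remaining term
is $O_*(\alpha^2)$, because $(\Gamma^2/Z')'=O_*(\alpha)$ has mean zero
and $Z'/\Gamma=1/a+O_*(\alpha)$. So $\beta=O_*(\alpha^2)$.

The poles of $w$ are $z_j=Z(s_j)$, where $s_j=\pi j/N$. Near $z_j$, with
all coefficients evaluated at $s_j$,
\[
\frac\Gamma{Z'}\cot Ns=\frac1N\Big(\frac\Gamma{z-z_j}
+\frac{\Gamma'}{Z'}-\frac{\Gamma Z''}{2Z'^2}\Big)+O(z-z_j).
\]
The last two terms in the bracket add up to $(\Gamma^2/Z')'/(2\Gamma)$.
Therefore
\begin{equation}\label{kirch}
w=\frac{i\Gamma(s_j)}{N(z-z_j)}+\beta\,\overline{\pa_Yz_j}+O(z-z_j).
\end{equation}
Thus, when $\dot Y=\beta$, each vortex moves exactly with the regular
part of the velocity.

For $\pm\Im s>0$ we have
$i\cot Ns=\pm\big(1+2\sum_{n\ge1}e^{\pm2inNs}\big)$. Hence
\begin{equation}\label{far}
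w=w_\pm+O_*(\alpha^3)\qquad\text{for }\ \delta\le\pm(y-Y)\le2\delta.
\end{equation}
Let $\oint$ denote an integral once along the channel. By \eqref{flux},
$\oint w_\pm dz$ is real. For $N>k$ the series shows that
$\oint w\,dz=\oint w_+dz$ above the row, and by \eqref{kirch} the
periods of $w\,dz$ around the poles are real as well. So $w$ is the
complex velocity of a single-valued stream function
$\psi^0=\Im\int w\,dz$, which is harmonic away from the points $z_j$.

{\it Step 2: the choice of $\zeta$ and $g$.} The part of $w_\pm$ which
is linear in $(\zeta,g)$ is
\[
\Lambda_\pm(\zeta,g)=\pm b-\frac i{2N}(g+b)',\qquad b=g-a\zeta',
\]
evaluated at $s=z-iY$. Let $W_\pm$ be the complex velocities of two
harmonic $m$-waves $\psi^\pm$, where $m=k$ or $2k$. The equations
$\Lambda_\pm=W_\pm$ are equivalent to
\[
b=\tfrac12(W_+-W_-),\qquad g'=iN(W_++W_-)-b',\qquad a\zeta'=g-b.
\]
They have a unique solution with frequencies $\pm m$, which is $O_*(1)$
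if $\psi^\pm$ are. For real $s$ we have $\Im g'=NB(\psi^+,\psi^-)$. So
$g$ is real precisely when $B(\psi^+,\psi^-)=0$.

Take $(\zeta,g)=\alpha(\zeta_1,g_1)+\alpha^2(\zeta_2,g_2)$, where
$(\zeta_1,g_1)$ is the solution for $\psi_1^\pm$. By Taylor's formula, as
functions of $z$,
\[
w_\pm=\pm a+\alpha\Lambda_\pm(\zeta_1,g_1)
+\alpha^2\big(\Lambda_\pm(\zeta_2,g_2)+Q_\pm\big)-i\beta+O_*(\alpha^3).
\]
Here $Q_\pm$ is a quadratic form, with bounded constant coefficients, in
$\zeta_1,g_1$ and their derivatives at $z-iY$. It is therefore a constant
plus the complex velocity of a harmonic $2k$-wave $\theta^\pm$, both of
size $O_*(1)$. Put $h=B(\theta^+,\theta^-)$, and let $(\zeta_2,g_2)$ be
the solution for $\psi_2^\pm-\theta^\pm$. By our hypotheses, $g_1$ and
$g_2$ are real.

Now $w_\pm$ differs from the complex velocity of
$\pm ay+\alpha\psi_1^\pm+\alpha^2\psi_2^\pm$ by a constant
$O_*(\alpha^2)$ and a remainder $O_*(\alpha^3)$. The imaginary part of
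the constant is $O_*(\alpha^3)$, since $\oint w_\pm dz$ is real.
Together with \eqref{far}, this gives (b) for $\psi^0$.

{\it Step 3: the speed.} By \eqref{row},
\[
\oint(w_+^2-w_-^2)\,dz=4\int_0^L\Gamma A\,ds
=4\beta\int_0^L\Gamma D\,ds=-4iaL\beta+O_*(\alpha^3).
\]
On the other hand, $\oint w_\pm dz$ is real, so integration along $y=Y$
gives
\[
\Im\oint w_\pm^2\,dz=\Im\oint(w_\pm\mp a)^2dz
=2L\alpha^2S[\psi_1^\pm]+O_*(\alpha^3).
\]
Comparing the two formulas, we obtain (a).

{\it Step 4: smooth cores.} It remains to modify $\psi^0$ in the $O(N)$
disjoint discs $|\xi|\le1/N$, where $\xi=z-z_j$. Let
$\mu=\Gamma(s_j)/(2N)$. By \eqref{kirch},
\[
w-\beta\,\overline{\pa_Yz_j}=i\mu\big(2/\xi+H'(\xi)\big),\qquad
H(0)=H'(0)=0,
\]
with $H$ holomorphic for $|\xi|\le2/N$. Since $H'(0)=0$, the function
$-\xi^{-2}e^{-H}$ has no residue, and so it has a primitive
$G=1/\xi+O(\xi)$. On the circle $|\xi|=2/N$ we have
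$w=ia\cot N\xi+O_*(\alpha)$. By Cauchy's formula, for $|\xi|\le1/N$,
\begin{equation}\label{HG}
H=2\log\frac{\sin N\xi}{N\xi}+O_*(\alpha),\qquad
\xi G=N\xi\cot N\xi+O_*(\alpha).
\end{equation}
In particular $H$, $\xi G$ and $1/(\xi G)$ are bounded there, and their
$\xi$-derivatives are $O(N)$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
$[3/2,\infty)$. Let $\rho=\alpha^2$, and define $\psi^{\rm row}$ by
adding to $\psi^0$, in each disc,
\[
\mu\,\chi(2N|\xi|)\log(1+\rho^2|G|^2).
\]
This does not affect (b). For $|\xi|\le1/(2N)$ the result is the sum of a
stream function of the uniform flow $\beta\pa_Yz_j$ and of $\mu\Phi$,
where
\[
\Phi=\log(|\xi|^2+\rho^2|\xi G|^2)+\Re H=\log\frac{1+\rho^2|G|^2}{|G'|}.
\]
The first expression shows that $\psi^{\rm row}$ is smooth. The second
gives Liouville's equation
\[
\Delta\Phi=\frac{4\rho^2|G'|^2}{(1+\rho^2|G|^2)^2}=4\rho^2e^{-2\Phi}.
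\]

Let $\dot Y=\beta$. In the frame moving with $z_j$, the vorticity is a
function of the stream function, and the transport term vanishes. Hence,
for $|\xi|\le1/(2N)$,
\[
R[\psi^{\rm row}]=\beta\,\pa_Y\big(4\mu\rho^2e^{-2\Phi}\big),
\]
the derivative being taken at fixed $\xi$. The leading terms of $\mu$ and
of \eqref{HG} do not depend on $Y$, so
$|\pa_Y\mu|+|\pa_Y\Phi|\le N^C\alpha$. Therefore
\[
|R[\psi^{\rm row}]|\le N^C\alpha^3\frac{\rho^2}{(|\xi|^2+\rho^2)^2}.
\]
The last fraction has $L^{8/7}(\R^2)$-norm
$C\rho^{-1/4}=C\alpha^{-1/2}$. In the annulus $1/(2N)\le|\xi|\le1/N$ the
velocity is bounded and the added term is $O_*(\alpha^4)$, so
$|R|\le N^C\alpha^4$. Outside the discs $R=0$. This proves (c).

Finally, $|\nabla\psi^{\rm row}|\le CN^{-1}(|\xi|+\rho)^{-1}$ in each
disc, so the total energy in the discs is at most
$CN^{-1}\log(1/\rho)=2CN^{-1/2}$. Outside the discs $w$ is bounded
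uniformly in $N$, and where $|y-Y|\ge N^{-1/2}$ it tends uniformly to
$a\operatorname{sign}(y-Y)$. This proves (d). \hfill$\square$

\sect{5}We now prove Theorem 3 by sweeping one row across $I_1$ and
another across $I_2$. We may assume that $c=0$, that $a_l|I_l|\ne0$, and
that $I_1$ lies below $I_2$.

Since the relation $\leadsto$ is closed, we may make two approximations.
First, shrink both intervals slightly, in the same ratio, so that they
become disjoint closed subintervals of $(0,1)$. Second, on each of the
three complementary intervals replace $U=V$ by an $L^2$-close smooth
function which equals $-a_l$ just below $I_l$, equals $a_l$ just above
$I_l$, and is linear near each of its zeros. (Take a piecewise linear
function with nonzero values at the nodes, and round off its corners.)

Let $J_l$ be the $3\delta$-neighborhood of $I_l$. Choose $\delta$ so
small that $J_1,J_2$ are disjoint, lie in $(0,1)$, and $U$ has the above
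constant values on $J_l\setminus I_l$. For $Y=(Y_1,Y_2)$ with
$\operatorname{dist}(Y_l,I_l)\le\delta$, put
\[
U_Y=a_l\operatorname{sign}(y-Y_l)\ \text{ on }J_l,\qquad
U_Y=U\ \text{ elsewhere}.
\]
Then $U_Y=U$ if both $Y_l=\min I_l$, and $U_Y=V$ if both $Y_l=\max I_l$.
Define $q=U''/U$ and $r=q'/(2U)$, with the value $0$ on $J_1\cup J_2$ and
near the zeros of $U$. These functions are smooth on $[0,1]$ and do not
depend on $Y$. Fix $k$ so large that $k^2+q>0$.

{\it The wave.} The lines $y=Y_l$ cut $M$ into three strips. For each
strip we choose a $k$-wave $\psi_1$ and a $2k$-wave $\psi_2$ such that
\begin{equation}\label{wave}
\Delta\psi_1=q\psi_1,\qquad
\Delta\psi_2=q\psi_2+r\big(\psi_1^2-\langle\psi_1^2\rangle\big).
\end{equation}
These are linear ordinary differential equations for the coefficients of
the waves. Their solutions exist for all $y\in[0,1]$, and the waves are
harmonic for $y\in J_1\cup J_2$.

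For $\psi_1=\varphi\cos kx+\tilde\varphi\sin kx$, the flux
$S[\psi_1]=\frac k2(\tilde\varphi\varphi'-\varphi\tilde\varphi')$ is a
multiple of a Wronskian, so it is constant and can be prescribed. In the
middle strip fix any solution of \eqref{wave}, independent of $Y$ and
$N$, with
\[
S[\psi_1]=-2a_1|I_1|=2a_2|I_2|.
\]

For the lower strip, let $\varphi_m''=(m^2+q)\varphi_m$,
$\varphi_m(0)=0$, $\varphi_m'(0)=1$, where $m=k,2k$. Since $m^2+q>0$, we
have $\varphi_m'\ge1$ on $[0,1]$. If $e(x)$ is a combination of
$\cos mx$ and $\sin mx$, then at the height $Y_1$
\[
B(0,\varphi_me)=\Big(\varphi_m'(Y_1)-\frac{m^2}{2N}\varphi_m(Y_1)\Big)e,
\]
and the bracket is at least $1/2$ for large $N$. So we can satisfy both
conditions of Theorem 5 at $Y_1$, with $a=a_1$ and with the middle waves
as $\psi_1^+,\psi_2^+$. Namely, first take $\psi_1=\varphi_ke$, with $e$
chosen so that $B=0$. Then solve for $\psi_2$ with zero Cauchy data at
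$y=0$, and add a wave $\varphi_{2k}\tilde e$ so that $B=h$. These waves
are $O_*(1)$, depend on $Y$ only through $Y_1$, and vanish on the lower
wall; moreover $S[\psi_1]=0$. The upper strip is treated in the same way,
starting from the wall $y=1$, with $a=a_2$ and with the middle waves as
$\psi_1^-,\psi_2^-$.

{\it The motion.} Theorem 5 gives two rows $\psi_l^{\rm row}$. By (a)
their speeds are
\[
\beta_l(Y_l)=\alpha^2|I_l|+O_*(\alpha^3).
\]
Let $\dot Y_l=\beta_l(Y_l)$, $Y_l(0)=\min I_l$, and $T=\alpha^{-2}$. For
$0\le t\le T$ we have $Y_l(t)=\min I_l+\alpha^2|I_l|t+O(N^C\alpha)$. So
$Y_l$ stays in the allowed range, and $Y_l(T)\to\max I_l$ as
$N\to\infty$.

In the three strips put
$\psi^{\rm out}=\int_0^yU_Y\,dy+\alpha\psi_1+\alpha^2\psi_2$. Going from
the bottom to the top, add constants, depending on $Y$, to the rows and
to the pieces of $\psi^{\rm out}$, so that (b) takes the form
$\psi_l^{\rm row}-\psi^{\rm out}=\alpha^2\lambda_\pm y+O_*(\alpha^3)$.
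Define
\[
\psi=\psi^{\rm out}+\sum_{l=1,2}\chi\big(|y-Y_l|/\delta\big)
\big(\psi_l^{\rm row}-\psi^{\rm out}\big).
\]
This function is smooth, and it is independent of $x$ on each wall. So
its velocity $u$ is a path.

{\it The cost.} Where $|y-Y_l|<\delta$ we have $\psi=\psi_l^{\rm row}$,
and (c) applies. In the rest of $M$,
\[
\psi=\psi^{\rm out}+\alpha^2\sigma(y;Y)+O_*(\alpha^3),\qquad
\sigma=O_*(1).
\]
There $\Delta\psi=U_Y'+O_*(\alpha)$, and $U_Y'$ does not depend on $Y$.
Since $\dot Y_l=O(\alpha^2)$, it follows that
$\pa_t\Delta\psi=O_*(\alpha^3)$. In the transport term
$\psi_y\Delta\psi_x-\psi_x\Delta\psi_y$, the coefficient of $\alpha$ is
$U_Y\pa_x(\Delta\psi_1-q\psi_1)=0$. The function $\sigma$ does not enter
the coefficient of $\alpha^2$, which by \eqref{wave} equals
\[
U_Y\pa_x(\Delta\psi_2-q\psi_2)-q'\psi_1\pa_x\psi_1=0.
\]
So $R[\psi]=O_*(\alpha^3)$ away from the rows, and altogether
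\[
\int_0^T\|R[\psi]\|_{L^{8/7}}\,dt\le\alpha^{-2}N^C\alpha^{5/2}\to0.
\]
By (d), $\|u(t)-U_{Y(t)}\|\to0$ uniformly in $t$. Hence $u(0)\to U$ and
$u(T)\to V$ in $L^2$. The profiles $U$ and $V$ have equal means, and
Theorem 4 gives $d(U,V)=0$. This proves Theorem 3, and with it Theorems
1 and 2. \hfill$\square$

\sect{6}The construction shows why there is no conflict with Arnold's
theorem. During the long drift the vorticity is transported almost
exactly. It is changed substantially only by the short impulses before
and after each collision, which create and remove the rows. These
impulses are small in $L^2$, but their vorticity is very large in $L^2$.

The force is used throughout the motion, so the proof, like Theorem 1
itself, says nothing about unforced solutions with perturbed initial
data. We have also not treated circular flows in a disk, which are
mentioned at the end of [S1].

\bigskip\bigskip

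\centerline{LIST OF REFERENCES}
\medskip

[A] V. Arnold, {\it On an a priori estimate in the theory of
hydrodynamical stability}, Amer. Math. Soc. Transl. (2) {\bf 79} (1969),
267--269.

[B] Y. Brenier, {\it The least action principle and the related concept
of generalized flows for incompressible perfect fluids}, J. Amer. Math.
Soc. {\bf 2} (1989), 225--255.

[DPMW] J. D\'avila, M. del Pino, M. Musso, J. Wei, {\it Gluing methods
for vortex dynamics in Euler flows}, arXiv:1803.00066.

[FH] W. Fulton, J. Harris, {\it Representation theory. A first course},
Graduate Texts in Mathematics, v. 129, Springer-Verlag, 1991.

[KWCC] V. S. Krishnamurthy, M. H. Wheeler, D. G. Crowdy, A. Constantin,
{\it Liouville chains: new hybrid vortex equilibria of the 2D Euler
equation}, arXiv:2010.12486.

[R] L. Rosenhead, {\it The formation of vortices from a surface of
discontinuity}, Proc. Roy. Soc. London A {\bf 134} (1931), 170--192.

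[S1] A. Shnirelman, {\it On the $L^2$-instability and
$L^2$-controllability of steady flows of an ideal incompressible fluid},
Journ\'ees \'Equations aux d\'eriv\'ees partielles (1999), 1--8;
arXiv:math/0003233.

[S2] A. Shnirelman, {\it On the $L^2$-instability of fluid flows},
S\'eminaire Goulaouic-Schwartz (1999--2000), Expos\'e no. 12, 1--11.

[St] J. T. Stuart, {\it On finite amplitude oscillations in laminar
mixing layers}, J. Fluid Mech. {\bf 29} (1967), 417--440.

[V] A. I. van de Vooren, {\it A numerical investigation of the rolling-up
of vortex sheets}, Proc. Roy. Soc. London A {\bf 373} (1980), 67--91.

\end{document}
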